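# Convergence analysis of a pollution-free discontinuous Galerkin method for the eigenvalue problem of ideal magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the eigenvalue problem of linearized ideal magnetohydrodynamics, which describes the oscillations and the stability of a confined plasma. The operator has an essential spectrum, and Galerkin methods can produce spurious eigenvalues in its gaps. We propose a discontinuous Galerkin method with a lifted derivative and a consistent imaginary penalty. We analyze it as a discrete approximation scheme and prove that it is regular at every real point outside the essential spectrum. Consequently no discrete eigenvalues accumulate at real points outside the spectrum, and every isolated eigenvalue of finite multiplicity is approximated with that multiplicity. The results hold in three dimensions, for every polynomial degree $k\ge0$, on quasi-uniform meshes which are unrelated to the magnetic field. They require no symmetry, no flux surfaces and no regularity of the eigenfunctions. For smooth eigenfunctions the eigenvalues converge with order $2k+1$.

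**Key words.** ideal magnetohydrodynamics, spectral pollution, essential spectrum, discrete approximation scheme, discontinuous Galerkin

**MSC codes.** 65N25, 65N30, 76W05

## 1 Introduction

This article is concerned with the finite element approximation of the normal modes of a plasma at rest inside a perfectly conducting wall,

$$
\begin{aligned}
-\nabla(\gamma p\operatorname{div}\xi+\nabla p\cdot\xi)-(\operatorname{curl}Q)\times B-J\times Q&=\lambda\rho\,\xi&&\text{in }\Omega,\\
\nu\cdot\xi&=0&&\text{on }\partial\Omega,
\end{aligned}\tag{1}
$$

where $Q:=\operatorname{curl}(\xi\times B)$. Here $\rho$, $p$, $B$ and $J=\operatorname{curl}B$ are the density, pressure, magnetic field and current of the equilibrium, $\gamma$ is the adiabatic exponent, $\xi$ is the displacement and $\lambda$ is the squared frequency. The problem is self-adjoint [3], but its resolvent is not compact. The essential spectrum contains the Alfvén and slow continua and depends on the dynamics of the field lines [17]. Eigenvalues in gaps of the continua are of physical interest [7].

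Below the essential spectrum the Rayleigh–Ritz method is reliable. Inside a gap, Galerkin eigenvalues can converge to points which are not in the spectrum [23]. This *spectral pollution* has been studied for (1) since the 1970s. The elements of Appert, Berger, Gruber and Rappaz [2] avoid it in one-dimensional configurations. This was proved by Rappaz [25] and led to the theory of [9]. These constructions and their toroidal successors [15] rely on a symmetry reduction and on coordinates adapted to the flux surfaces. To our knowledge it has remained open to find a finite element method for (1) which is provably free of pollution in general three-dimensional geometry, or on meshes which do not follow the field.

There are general techniques for self-adjoint operators which address pollution in other ways. Second order spectra and residual methods [8, 23] give enclosures by means of quadratic eigenvalue problems or singular values. Enclosures for slab and cylinder models of (1) were computed in [4]. Dissipative barrier methods [19, 24] add an imaginary, relatively compact term which shifts the true eigenvalues away from the polluted real axis. For Maxwell's equations it was observed that upwind fluxes damp spurious modes [18]. Ern and Guermond [11] proved the spectral correctness of such methods for the grad-div and curl-curl operators, using that the resolvent is compact on the complement of the kernel. No such compactness is available for (1).

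We construct a discontinuous Galerkin (DG) method which leads to one sparse linear eigenvalue problem and has the following properties.

- It is stable at a real $\lambda$ if and only if $\lambda$ is not in the spectrum.
- Near the real axis and away from the essential spectrum, its eigenvalues converge to the exact ones, with the right multiplicities.
- The eigenvalue error is $O(h^{2k+1})$ for smooth eigenfunctions.

The discrete problem is not Hermitian. It may have further eigenvalues, but these stay away from every compact subset of a gap.

Our approach comes from Halla's analysis of Galbrun's equation [16], whose energy also controls only a divergence and one directional derivative. There a DG method with a lifted derivative is read as a discrete approximation scheme, and weak limits of discrete functions are identified with smooth test functions. Convergence then follows from the regularity of the scheme, without any smoothness of the solution. In [16] regularity is obtained from an explicit $T$-coercivity, which we do not have in a spectral gap. Instead we show that the penalty forces discrete solutions to vary slowly on a scale $\ell$ with $h\ll\ell\ll1$. Smoothing on this scale turns them into approximate solutions of the continuous problem. The required commutator estimate is a variant of Friedrichs' lemma [13].

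Section 2 defines the method. Section 3 sets up the abstract framework and places the method in it. Section 4 proves regularity and ends with the main result, Theorem 12.

## 2 Formulation of the DG method

Functions are complex valued and may have several components. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, with a subscript for other sets. The norm of $H^r(\Omega)$ is $\|\cdot\|_r$. The letter $\mu$ always denotes a real spectral parameter. The constant in $a\lesssim b$ may depend on $\Omega$, the coefficients, the degree $k$, the mesh constants and a bound for $|\mu|$. It does not depend on $n$ or on the smoothing length $\ell$.

### 2.1 Variational formulation

Let $\Omega\subset\mathbb R^3$ be a bounded connected domain with smooth boundary, and let $\gamma>0$ be constant. Let $\rho\in W^{1,\infty}$ have a positive lower bound, and let $B$ and $\alpha:=\sqrt{\gamma p}$ belong to $W^{2,\infty}$. We assume $\operatorname{div}B=0$ and $\nabla p=J\times B$ in $\Omega$, and $\nu\cdot B=0$ and $\alpha+|B|>0$ on $\partial\Omega$. Both smooth positive pressures and the cold plasma $p=0$ are included.

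Let $H^1_{\nu0}:=\{\xi\in H^1(\Omega)^3:\nu\cdot\xi=0\text{ on }\partial\Omega\}$. For smooth $\xi\in H^1_{\nu0}$ the scalar product of the left-hand side of (1) with $\xi$ is real [3] and equals

$$
\|Q\|^2+\|\alpha\operatorname{div}\xi\|^2+\operatorname{Re}\big(\langle Q,J\times\xi\rangle+\langle\nabla p\cdot\xi,\operatorname{div}\xi\rangle\big).
$$

Completing the squares, we see that this is $w(\xi,\xi)$, where

$$
\begin{aligned}
w(\xi,\xi')&:=\langle D\xi,D\xi'\rangle+\langle V\xi,\xi'\rangle,\\
D\xi&:=\big(\alpha\operatorname{div}\xi+\gamma^{-1}\nabla\alpha\cdot\xi,\ \operatorname{curl}(\xi\times B)+\tfrac12J\times\xi\big).
\end{aligned}
$$

Here $V$ is the real symmetric Lipschitz matrix with $V\xi\cdot\bar\xi=-\gamma^{-2}|\nabla\alpha\cdot\xi|^2-\frac14|J\times\xi|^2$. For $y=(y_0,y_1)$ with values in $\mathbb C\times\mathbb C^3$ the formal adjoint of $D$ is

$$
D^\dagger y=-\nabla(\alpha y_0)+\gamma^{-1}y_0\nabla\alpha+B\times\operatorname{curl}y_1-\tfrac12J\times y_1 .
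$$

On Lipschitz domains $O\subset\Omega$, Green's formula for $H^1$-functions reads

$$
\langle D\xi,y\rangle_O=\langle\xi,D^\dagger y\rangle_O+\langle N(\nu)\xi,y\rangle_{\partial O},\qquad N(\nu)\xi:=\big(\alpha\,\nu\cdot\xi,\ \nu\times(\xi\times B)\big).\tag{2}
$$

On $\partial\Omega$ we have $N(\nu)\xi=(\nu\cdot\xi)(\alpha,-B)$.

From now on $D$ denotes the closure in $L^2$ of this operator on $H^1_{\nu0}$, and $\mathbb X$ its domain. The form $w$ is closed and bounded below on $\mathbb X$. It defines a self-adjoint operator $K$ in $L^2(\Omega,\rho\,dx)^3$, the Friedrichs realization of (1).

We discretize a first order form of $K-\lambda$. For $U=(\xi,y)\in X:=L^2(\Omega)^7$ let $MU:=(\rho\xi,0)$ and

$$
A(\lambda):=\begin{pmatrix}V-\lambda\rho&D^*\\ D&-1\end{pmatrix}=A(0)-\lambda M,\qquad\operatorname{dom}A:=\mathbb X\times\operatorname{dom}D^* .
$$

The operator $A(\mu)$ is self-adjoint. By (2),

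$$
\mathbb Y:=H^1_{\nu0}\times H^1(\Omega)^4=H^1(\Omega)^7\cap\operatorname{dom}A .
$$

**Lemma 1.** *The operator $A(\mu)$ is bijective if and only if $\mu\notin\sigma(K)$, and then $\|A(\mu)^{-1}\|\lesssim1+\operatorname{dist}(\mu,\sigma(K))^{-1}$. If $\mu\notin\sigma_{\rm ess}(K)$, then $A(\mu)$ is Fredholm with kernel $\{(\xi,D\xi):K\xi=\mu\xi\}$.*

*Proof.* The equation $A(\mu)(\xi,y)=(f,g)$ holds if and only if $\xi\in\mathbb X$, $y=D\xi-g$ and

$$
w(\xi,\xi')-\mu\langle\rho\xi,\xi'\rangle=\langle f,\xi'\rangle+\langle g,D\xi'\rangle\quad\text{for all }\xi'\in\mathbb X .
$$

The left-hand side defines $K-\mu$ as a map from $\mathbb X$ to its antidual. By the spectral theorem this map is bijective with the stated bound if $\mu\notin\sigma(K)$. It has closed range and finite dimensional kernel if $\mu\notin\sigma_{\rm ess}(K)$. These properties carry over to $A(\mu)$. Conversely, if $A(\mu)$ is surjective, then the choice $g=0$ shows that $K-\mu$ is surjective, so $\mu\notin\sigma(K)$. ∎

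### 2.2 Finite element spaces

Let $(\mathcal T_n)_{n\in\mathbb N}$ be partitions of $\Omega$ into Lipschitz cells of diameter at most $h=h_n\le1$, with $h_n\to0$. We assume, with constants $c,C>0$ independent of $n$, that each cell $\tau$ contains a ball of radius $ch$ with center $x_\tau$ and satisfies

$$
\|v\|_{\partial\tau}^2\le C\big(h^{-1}\|v\|_\tau^2+h\|\nabla v\|_\tau^2\big)\quad\text{for all }v\in H^1(\tau).\tag{3}
$$

Shape regular quasi-uniform tetrahedral meshes with curved boundary faces are an example. Hanging nodes and polyhedral cells are allowed. The set $\mathcal F_n$ of interior faces consists of the sets $F=\partial\tau\cap\partial\tau'$ of positive area. Each cell has a bounded number of neighbors.

Fix $k\ge0$. Let $X_n\subset X$ consist of the functions which are polynomials of degree at most $k$ on each cell, and let $\Pi_n$ be the orthogonal projection onto $X_n$. For $U\in X_n$ we denote by $U_\tau$ the polynomial on $\mathbb R^3$ which agrees with $U$ on $\tau$. By scaling and (3), polynomials $q$ of degree at most $k$ satisfy

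$$
h^{|a|}\|\partial^aq\|_{\{|x-x_\tau|<Lh\}}+h^{1/2}\|q\|_{\partial\tau}\lesssim\|q\|_\tau\tag{4}
$$

for each fixed $L$ and each multi-index $a$.

Let $z\in H^r(\Omega)^7$ with an integer $1\le r\le k+1$. Extend $z$ to $\mathbb R^3$ and apply the Bramble–Hilbert lemma on the balls $O_\tau:=\{|x-x_\tau|<2h\}$. Together with (4) this gives

$$
\sum_\tau\Big(\|z-(\Pi_nz)_\tau\|_{O_\tau}^2+h^2\|\nabla(z-(\Pi_nz)_\tau)\|_{O_\tau}^2+h\|z-(\Pi_nz)_\tau\|_{\partial\tau}^2\Big)\lesssim h^{2r}\|z\|_r^2 .\tag{5}
$$

### 2.3 Distributional discontinuous Galerkin method

On $F=\partial\tau\cap\partial\tau'$ let $\nu$ point out of $\tau$, and set $[\![v]\!]:=v|_\tau-v|_{\tau'}$ and $\{v\}:=\frac12(v|_\tau+v|_{\tau'})$. For piecewise $H^1$-functions define

$$
\begin{aligned}
d_n(\xi,y)&:=\sum_\tau\langle D\xi,y\rangle_\tau-\sum_F\langle N(\nu)[\![\xi]\!],\{y\}\rangle_F-\langle N(\nu)\xi,y\rangle_{\partial\Omega}\\
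&\phantom{:}=\sum_\tau\langle\xi,D^\dagger y\rangle_\tau+\sum_F\langle N(\nu)\{\xi\},[\![y]\!]\rangle_F .
\end{aligned}\tag{6}
$$

The second line follows from (2). On discrete functions $d_n$ represents the piecewise derivative plus a lifting of the jumps, as in [16]. For $U=(\xi,y)$ and $U'=(\xi',y')$ let

$$
a_n^\lambda(U,U'):=d_n(\xi,y')+\overline{d_n(\xi',y)}+\langle(V-\lambda\rho)\xi,\xi'\rangle-\langle y,y'\rangle .
$$

The form $a_n^\mu$ is Hermitian. By (6),

$$
a_n^\mu(z,U')=\langle A(\mu)z,U'\rangle\quad\text{for }z\in\mathbb Y\text{ and piecewise }H^1\text{-functions }U'.\tag{7}
$$

On $X_n$ we introduce the penalty

$$
s_n(U,U'):=h^{-1}\sum_{F=\partial\tau\cap\partial\tau'}\langle U_\tau-U_{\tau'},U'_\tau-U'_{\tau'}\rangle_{\tau\cup\tau'}+\langle\nu\cdot\xi,\nu\cdot\xi'\rangle_{\partial\Omega},
$$

and set $|U|_n:=s_n(U,U)^{1/2}$. The first term is the ghost penalty [5] in the volume form of [22], applied on all faces. It controls the jumps of all derivatives. Imaginary penalties on such jumps were used for the Helmholtz equation in [12]. By (4) and (5),

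$$
\sum_F\|[\![U]\!]\|_F^2+\|\nu\cdot\xi\|_{\partial\Omega}^2\lesssim|U|_n^2,\qquad|\Pi_nz|_n\lesssim h^{r-1/2}\|z\|_r\tag{8}
$$

for $U\in X_n$, $z\in\mathbb Y\cap H^r$ and $1\le r\le k+1$.

We define $A_n(\lambda)\colon X_n\to X_n$ by

$$
\langle A_n(\lambda)U,U'\rangle:=a_n^\lambda(U,U')-i\,s_n(U,U').
$$

The *discrete eigenvalues* are the zeros of the polynomial $\det A_n(\lambda)$, counted with their order. We have

$$
-\operatorname{Im}\langle A_n(\lambda)U,U\rangle=|U|_n^2+\operatorname{Im}\lambda\,\langle\rho\xi,\xi\rangle .\tag{9}
$$

If $A_n(\lambda)U=0$ and $\operatorname{Im}\lambda>0$, then (9) gives $\xi=0$, and the real part gives $y=0$. Hence $\det A_n$ does not vanish identically, and all discrete eigenvalues satisfy $\operatorname{Im}\lambda\le0$.

## 3 Abstract framework

### 3.1 Discrete approximation schemes

We use discrete approximation schemes in the sense of Stummel and Vainikko [26, 28], with the connecting maps $\Pi_n$, which converge strongly to the identity. Since $A(\mu)$ is unbounded in $X$, we express consistency through weak limits. In the following definitions, $(U_n)$ is any bounded sequence with $U_n\in X_n$, indexed by any infinite subset of $\mathbb N$.

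- The scheme is *closed* at $\mu$ if $U_n\rightharpoonup U$ and $A_n(\mu)U_n\to f$ imply $U\in\operatorname{dom}A$ and $A(\mu)U=f$.
- It is *regular* at $\mu$ if the convergence of $A_n(\mu)U_n$ implies that $(U_n)$ has a convergent subsequence.
- A sequence of operators on $X_n$ is *stable* if the inverses exist and are uniformly bounded for large $n$.

The next lemma is a form of the classical theory of regular approximations [21, 28]. We include a proof for our setting.

**Lemma 2.** *Let $\mu\notin\sigma_{\rm ess}(K)$, let $P$ be the orthogonal projection onto $Z:=\ker A(\mu)$, and let $m:=\dim Z\ge0$. Assume that the scheme is closed and regular at $\mu$.*

1. *The operators $\hat A_n:=A_n(\mu)+\Pi_nP$ are stable, and $\hat A_n^{-1}\Pi_n\to(A(\mu)+P)^{-1}$ strongly.*
2. *For every sufficiently small $\delta>0$ and all large $n$ there are exactly $m$ discrete eigenvalues with $|\lambda-\mu|\le\delta$. The gap between $Z$ and the sum $Z_n$ of their generalized eigenspaces tends to zero.*

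*Proof.* 1. By Lemma 1 and self-adjointness, $\hat A:=A(\mu)+P$ is bijective. Let $(U_n)$ be bounded with $\hat A_nU_n\to f$. Since $P$ has finite rank, $A_n(\mu)U_n$ converges along a subsequence. By regularity and closedness, a further subsequence of $(U_n)$ converges to $\hat A^{-1}f$. The choice $f=0$, $\|U_n\|=1$ would give a contradiction, which proves stability. The choice $U_n=\hat A_n^{-1}\Pi_nf$ then proves strong convergence.

2. Let $G_n:=\hat A_n^{-1}\Pi_n$ and $G:=\hat A^{-1}$. On a fixed disc around $\mu$ the Neumann series

$$
G_n(\lambda):=\sum_{j\ge0}(\lambda-\mu)^j(G_nM)^jG_n=(A_n(\lambda)+\Pi_nP)^{-1}\Pi_n
$$

converges uniformly in $n$. It tends strongly, and uniformly in $\lambda$, to the analogous series $G(\lambda)$.

Define $E_n(\lambda):=\operatorname{Id}-PG_n(\lambda)$ and $E(\lambda):=\operatorname{Id}-PG(\lambda)$ as operators on $Z$. By Sylvester's determinant identity,

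$$
\det A_n(\lambda)=\det(A_n(\lambda)+\Pi_nP)\,\det E_n(\lambda),
$$

and the first factor has no zeros in the disc. From $GP=PG=P$ we obtain

$$
E(\lambda)=-(\lambda-\mu)PM|_Z+O(|\lambda-\mu|^2).
$$

By Lemma 1, $PM|_Z$ is positive definite. So $\det E$ has a zero of order $m$ at $\mu$, and Hurwitz's theorem gives the number of eigenvalues.

On the circle $|\lambda-\mu|=\delta$ the operators

$$
A_n(\lambda)^{-1}\Pi_n=G_n(\lambda)+G_n(\lambda)E_n(\lambda)^{-1}PG_n(\lambda)
$$

are uniformly bounded and converge strongly to $A(\lambda)^{-1}$. For $z\in Z$ we have $A(\lambda)^{-1}Mz=z/(\mu-\lambda)$. Hence the elements $-\frac1{2\pi i}\oint A_n(\lambda)^{-1}\Pi_nMz\,d\lambda$ of $Z_n$ converge to $z$. Since $\dim Z_n=m$, the gap tends to zero. ∎

### 3.2 Interpretation of the DG method as a discrete approximation scheme

The following estimate is proved as for DG methods for hyperbolic problems [10, 20].

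**Lemma 3.** *Let $1\le r\le k+1$, $z\in\mathbb Y\cap H^r$ and $U\in X_n$. Then both*

$$
|\langle A_n(\mu)U,\Pi_nz\rangle-\langle U,A(\mu)z\rangle|\quad\text{and}\quad|\langle A_n(\mu)\Pi_nz,U\rangle-\langle A(\mu)z,U\rangle|
$$

*are bounded by a constant times $h^{r-1/2}\|z\|_r\,(|U|_n+h^{1/2}\|U\|)$. If $A(\mu)z=0$, then also*

$$
|\langle A_n(\mu)\Pi_nz,\Pi_nz\rangle|\lesssim h^{2r-1}\|z\|_r^2 .
$$

*Proof.* Let $\eta=(\eta_\xi,\eta_y):=\Pi_nz-z$. By (7) both quantities are at most $|a_n^\mu(U,\eta)|+|U|_n|\Pi_nz|_n$, and (8) bounds the last product.

In $a_n^\mu(U,\eta)$ we use the first line of (6) for $d_n(\xi,\eta_y)$ and the second line for $d_n(\eta_\xi,y)$. Then all derivatives and jumps fall on $U$. By (5) and (8) the face and boundary terms are $\lesssim|U|_nh^{r-1/2}\|z\|_r$.

On each cell, $\eta$ is orthogonal to the derivatives of $U$. We may therefore subtract from the Lipschitz coefficients of the first order terms their values at $x_\tau$. By (4) and (5) the volume terms are $\lesssim\|U\|\|\eta\|\lesssim h^r\|U\|\|z\|_r$.

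If $A(\mu)z=0$, then (7) gives $a_n^\mu(\Pi_nz,\Pi_nz)=a_n^\mu(\eta,\eta)$. The last claim now follows from (5) and (8). ∎

**Lemma 4.** *Let $U_n\in X_n$, $U_n\rightharpoonup U$ and $A_n(\mu)U_n\to f$. Then $\langle U,A(\mu)z\rangle=\langle f,z\rangle$ for all $z\in\mathbb Y$.*

*Proof.* By (9) the sequence $|U_n|_n$ is bounded. Apply Lemma 3 with $r=1$ and pass to the limit. ∎

To conclude that the scheme is closed, we need that $\mathbb Y$ is a core of $A(\mu)$. This will follow from the smoothing operator of the next section.

## 4 Convergence analysis

### 4.1 Construction and properties of the smoothing operator

#### 4.1.1 Definition and bounds

Let $H:=-\Delta$ act on $U=(\xi,y_0,y_1)$ with the following boundary conditions. For $y_0$ we take the Neumann condition. For $v=\xi$ and $v=y_1$ we take $\nu\cdot v=0$ and $\nu\times\operatorname{curl}v=0$. On vector fields $H$ is the Hodge Laplacian, which is associated with the form

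$$
e(v,v'):=\langle\operatorname{div}v,\operatorname{div}v'\rangle+\langle\operatorname{curl}v,\operatorname{curl}v'\rangle\quad\text{on }H^1_{\nu0}.
$$

We use two standard facts for smooth domains.

- The operator $H$ is self-adjoint and nonnegative. On its form domain, $\|\Phi\|_1$ is equivalent to $\|(1+H)^{1/2}\Phi\|$. For $j\in\mathbb N$ one has $\|\Phi\|_{2j}\lesssim\|(1+H)^j\Phi\|$ on $\operatorname{dom}H^j$ [27, Chapter 5].
- Let $v,v'\in H^1(\Omega)^3$ be both tangential or both normal on $\partial\Omega$. Then
$$
e(v,v')=\langle\nabla v,\nabla v'\rangle+\langle Sv,v'\rangle_{\partial\Omega},\tag{10}
$$
where $S$ is a smooth matrix field which depends only on $\partial\Omega$ and on which of the two cases holds [1, 14].

For $0<\ell\le1$ define

$$
R:=(1+\ell^2H)^{-1},\qquad\mathcal S_\ell:=R^{k+1},\qquad\kappa_\ell(U):=\inf_{\phi\in H^1_0(\Omega)^7}\big(\|U-\phi\|+\ell\|\phi\|_1\big).
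$$

The operator $\mathcal S_\ell$ is a self-adjoint contraction with range in $\mathbb Y$, and it tends strongly to the identity as $\ell\to0$. The functional $\kappa_\ell$ measures how much $U$ varies on the scale $\ell$. It is $1$-Lipschitz and satisfies $\ell\|U\|\le\kappa_\ell(U)\le\|U\|$. By density, $\kappa_\ell(U)\to0$ as $\ell\to0$ for each fixed $U$.

**Lemma 5.** *For $U\in X$ and $0\le j\le k+1$,*

$$
\|U-R^jU\|+\kappa_\ell(R^jU)+\ell\|RU\|_1+\ell^2\|RU\|_2\lesssim\kappa_\ell(U),\qquad\ell^{k+1}\|\mathcal S_\ell U\|_{k+1}\lesssim\|U\|.
$$

*Proof.* The spectral theorem gives $\|U-RU\|+\ell\|RU\|_1\lesssim\|U\|$ for all $U\in X$. It also gives $\|\phi-R\phi\|+\ell\|R\phi\|_1\lesssim\ell\|\phi\|_1$ for $\phi\in H^1_0$. Splitting $U=(U-\phi)+\phi$, we obtain $\|U-RU\|+\ell\|RU\|_1\lesssim\kappa_\ell(U)$.

Next, $\|U-R^jU\|\le j\|U-RU\|$ and $\kappa_\ell(R^jU)\le\kappa_\ell(U)+\|U-R^jU\|$. The bound for $\|RU\|_2$ follows from $\ell^2HRU=U-RU$. Finally $\|\mathcal S_\ell U\|_{2k+2}\lesssim\ell^{-2k-2}\|U\|$, and interpolation gives the last claim. ∎

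#### 4.1.2 The commutator

We call a sesquilinear form on $H^2\times H^2$ *of order two* if it is a finite sum of terms

$$
\langle b\,\partial^a\Phi,\partial^{a'}\Psi\rangle,\qquad|a|+|a'|\le2,
$$

where $b$ is a bounded matrix field which is Lipschitz if $|a|=2$ or $|a'|=2$. A boundary term $\langle b\,\partial^a\Phi,\partial^{a'}\Psi\rangle_{\partial\Omega}$ with $|a|+|a'|\le1$ and Lipschitz $b$ is of order two. To see this, apply the divergence theorem with a smooth extension of $\nu$.

**Lemma 6.** *On $\operatorname{dom}H\times\operatorname{dom}H$ the form $\langle A(\mu)\Phi,H\Psi\rangle-\langle H\Phi,A(\mu)\Psi\rangle$ coincides with a form of order two. The norms of its coefficients are bounded uniformly for bounded $\mu$.*

*Proof.* Since $H=-\Delta$, multiplication operators with Lipschitz coefficients contribute forms of order two. It remains to consider the two principal parts of $D$. Let $\phi$ be the first component of $\Phi$, and let $(\psi_0,\psi_1)$ be the last two components of $\Psi$. We treat the terms which couple these components. The remaining terms are obtained by exchanging $\Phi$ and $\Psi$, conjugating and changing the sign.

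*The part $\alpha\operatorname{div}$.* Let $u:=\operatorname{div}\phi\in H^1$. Because $\nu\times\operatorname{curl}\phi=0$, we have $\langle H\phi,\nabla v\rangle=-\langle\nabla u,\nabla v\rangle$ for all $v\in H^1$. With the Neumann condition for $\psi_0$ we obtain

$$
\begin{aligned}
\langle\alpha u,H\psi_0\rangle+\langle H\phi,\nabla(\alpha\psi_0)\rangle&=\langle\nabla(\alpha u),\nabla\psi_0\rangle-\langle\nabla u,\nabla(\alpha\psi_0)\rangle\\
&=\langle u\nabla\alpha,\nabla\psi_0\rangle-\langle\nabla u,\psi_0\nabla\alpha\rangle .
\end{aligned}
$$

This is of order two.

*The part $\operatorname{curl}(\,\cdot\times B)$.* Let $v:=\operatorname{curl}\psi_1\in H^1$. On $\partial\Omega$ the fields $\phi$ and $B$ are tangential and $v$ is normal. Hence $\phi\times B$ is normal and $B\times v$ is tangential. In particular $\operatorname{curl}(\phi\times B)$ is orthogonal to all gradients. Using also $\operatorname{div}v=0$, we get

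$$
\langle\operatorname{curl}(\phi\times B),H\psi_1\rangle-\langle H\phi,B\times v\rangle=e(\phi\times B,v)-e(\phi,B\times v).
$$

Apply (10) to both terms. The terms which contain both $\nabla\phi$ and $\nabla v$ cancel, because $(\partial_j\phi\times B)\cdot\partial_j\bar v=\partial_j\phi\cdot(B\times\partial_j\bar v)$. What remains is

$$
\sum_{j=1}^3\big(\langle\phi\times\partial_jB,\partial_jv\rangle-\langle\partial_j\phi,\partial_jB\times v\rangle\big)+\langle b\,\phi,v\rangle_{\partial\Omega}
$$

with a Lipschitz matrix $b$. This is of order two. ∎

**Lemma 7.** *For all $U,U'\in X$,*

$$
|\langle A(\mu)\mathcal S_\ell U,U'\rangle-\langle U,A(\mu)\mathcal S_\ell U'\rangle|\lesssim\kappa_\ell(U)\|U'\|.
$$

*Proof.* Write $A:=A(\mu)$, $\Phi:=RU$ and $\Psi:=RU'$. Then $U=\Phi+\ell^2H\Phi$ and $U'=\Psi+\ell^2H\Psi$. Since $A$ is symmetric,

$$
c(U,U'):=\langle ARU,U'\rangle-\langle U,ARU'\rangle=\ell^2\big(\langle A\Phi,H\Psi\rangle-\langle H\Phi,A\Psi\rangle\big).
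$$

We estimate the terms given by Lemma 6 with the help of Lemma 5. If $|a'|\le1$, then

$$
\ell^2|\langle b\,\partial^a\Phi,\partial^{a'}\Psi\rangle|\lesssim\ell^2\|\Phi\|_2\|\Psi\|+\ell^2\|\Phi\|_1\|\Psi\|_1\lesssim\kappa_\ell(U)\|U'\|.
$$

If $|a'|=2$, then $a=0$. We split $\Phi=(\Phi-\phi)+\phi$ with $\phi\in H^1_0$ and integrate by parts once in the term with $\phi$. This gives

$$
\ell^2|\langle b\,\Phi,\partial^{a'}\Psi\rangle|\lesssim\|\Phi-\phi\|\,\ell^2\|\Psi\|_2+\ell\|\phi\|_1\,\ell\|\Psi\|_1 .
$$

The infimum over $\phi$ is $\lesssim\kappa_\ell(RU)\|U'\|$. Thus $|c(U,U')|\lesssim\kappa_\ell(U)\|U'\|$.

By the symmetry of $A$, the expression in the claim is the telescoping sum $\sum_{j=0}^kc(R^{k-j}U,R^jU')$. Lemma 5 finishes the proof. ∎

**Lemma 8.** *The scheme is closed at every real $\mu$.*

*Proof.* Let $z\in\operatorname{dom}A$. Lemma 7 gives $\|A(\mu)\mathcal S_\ell z-\mathcal S_\ell A(\mu)z\|\lesssim\kappa_\ell(z)\to0$. So $\mathcal S_\ell z\in\mathbb Y$ converges to $z$ in the graph norm as $\ell\to0$. The identity of Lemma 4 therefore holds for all $z\in\operatorname{dom}A$. Since $A(\mu)$ is self-adjoint, this means $U\in\operatorname{dom}A$ and $A(\mu)U=f$. ∎

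### 4.2 Smoothing of discrete functions

We now couple the smoothing length to the mesh. Let

$$
\ell=\ell_n:=h^{(2k+1)/(2k+2)},\qquad\theta:=\frac1{2k+2},
$$

so that $\ell^{k+1}=h^{k+1/2}$ and $h\le\ell\le h^{1/2}$. For $U\in X_n$ set

$$
\mathcal E_n(U):=h^{1/4}\|U\|+\|U\|^{1-\theta}|U|_n^\theta+|U|_n .
$$

**Lemma 9.** *For all $U\in X_n$ we have $\kappa_\ell(U)\lesssim\mathcal E_n(U)$.*

*Proof.* We first show that two cells with $|x_\tau-x_{\tau'}|\le3h$ are joined by a chain of boundedly many cells in which consecutive cells share a face. Since $\Omega$ is smooth, for a fixed $L$ the points $x_\tau$ and $x_{\tau'}$ lie in the same component $O$ of $\Omega\cap\{|x-x_\tau|<Lh\}$. Only boundedly many cells meet $O$. Consider the union of those which can be reached from $\tau$ by such a chain of cells meeting $O$. Its indicator function has zero distributional gradient in $O$, so it equals one almost everywhere in $O$. Hence $\tau'$ can be reached.

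Choose a smooth partition of unity $(\chi_\tau)$ on $\overline\Omega$ with $\operatorname{supp}\chi_\tau\subset O_\tau$ and $|\partial^a\chi_\tau|\lesssim h^{-|a|}$. Let $\tilde U:=\sum_\tau\chi_\tau U_\tau$. On a cell $\tau$ we have

$$
\tilde U-U_\tau=\sum_{\tau'}\chi_{\tau'}(U_{\tau'}-U_\tau),
$$

and the derivatives of order $k+1$ of $U_\tau$ vanish. We write each difference $U_{\tau'}-U_\tau$ as a sum along a chain and use (4). Summation over the cells gives

$$
\|\tilde U\|\lesssim\|U\|,\qquad\|U-\tilde U\|+h^{k+1}\|\nabla^{k+1}\tilde U\|\lesssim h^{1/2}|U|_n .
$$

In particular $\ell^{k+1}\|\nabla^{k+1}\tilde U\|\lesssim|U|_n$. The interpolation inequality between $L^2$ and $H^{k+1}$ yields

$$
\ell\|\tilde U\|_1\lesssim\ell\|U\|+\|U\|^{1-2\theta}|U|_n^{2\theta}.\tag{11}
$$

Let $\Omega_\ell:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\ell\}$. The trace inequality on the surfaces parallel to $\partial\Omega$ gives $\|\tilde U\|_{\Omega_\ell}^2\lesssim\ell\|\tilde U\|_1\|\tilde U\|$. With $\phi:=\min\{1,\operatorname{dist}(\cdot,\partial\Omega)/\ell\}\,\tilde U\in H^1_0$ we obtain

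$$
\kappa_\ell(U)\lesssim\|U-\tilde U\|+\big(\ell\|\tilde U\|_1\|U\|\big)^{1/2}+\ell\|\tilde U\|_1 .
$$

Insert (11), and use $\ell^{1/2}\le h^{1/4}$ and $\|U\|^{1-2\theta}|U|_n^{2\theta}\le\|U\|^{1-\theta}|U|_n^\theta+|U|_n$. ∎

**Lemma 10.** *For all $U\in X_n$,*

$$
\|\mathcal S_\ell U-U\|+\|A(\mu)\mathcal S_\ell U-\mathcal S_\ell A_n(\mu)U\|\lesssim\mathcal E_n(U).
$$

*Proof.* The first term is bounded by Lemmas 5 and 9. For the second term let $U'\in X$ and $z:=\mathcal S_\ell U'\in\mathbb Y$. By Lemma 5 and the choice of $\ell$ we have $h^{k+1/2}\|z\|_{k+1}\lesssim\|U'\|$. Lemma 7 and Lemma 3 with $r=k+1$ give

$$
\begin{aligned}
|\langle A(\mu)\mathcal S_\ell U,U'\rangle-\langle U,A(\mu)z\rangle|&\lesssim\kappa_\ell(U)\|U'\|,\\
|\langle U,A(\mu)z\rangle-\langle A_n(\mu)U,\Pi_nz\rangle|&\lesssim(|U|_n+h^{1/2}\|U\|)\|U'\|.
\end{aligned}
$$

Since $\langle A_n(\mu)U,\Pi_nz\rangle=\langle\mathcal S_\ell A_n(\mu)U,U'\rangle$, the claim follows from Lemma 9. ∎

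### 4.3 Regularity

**Theorem 11.** *The scheme is regular at every $\mu\in\mathbb R\setminus\sigma_{\rm ess}(K)$.*

*Proof.* Let $(U_n)$ be bounded and $f_n:=A_n(\mu)U_n\to f$. We pass to a subsequence with $U_n\rightharpoonup U$. By Lemma 8, $U\in\operatorname{dom}A$ and $A(\mu)U=f$. By (9) and the symmetry of $A(\mu)$,

$$
|U_n|_n^2=-\operatorname{Im}\langle f_n,U_n\rangle\to-\operatorname{Im}\langle A(\mu)U,U\rangle=0 .
$$

Hence $\mathcal E_n(U_n)\to0$.

Let $W_n:=\mathcal S_{\ell_n}U_n-U\in\operatorname{dom}A$. Since $\mathcal S_{\ell_n}f_n\to f$, Lemma 10 shows that $W_n\rightharpoonup0$ and $A(\mu)W_n\to0$. Let $P$ be the orthogonal projection onto the finite dimensional kernel of $A(\mu)$. By Lemma 1,

$$
\|W_n\|\le C_\mu\big(\|A(\mu)W_n\|+\|PW_n\|\big)\to0 .
$$

Using Lemma 10 once more, we conclude that $U_n\to U$. ∎

### 4.4 Convergence results

**Theorem 12.** *Under the assumptions of Section 2 the following statements hold for every $k\ge0$.*

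1. ***No pollution.** Let $I\subset\mathbb R\setminus\sigma(K)$ be compact. There are $\delta,C,n_0>0$ such that $\|A_n(\lambda)^{-1}\|\le C$ for all $n>n_0$ and all $\lambda\in\mathbb C$ with $\operatorname{dist}(\lambda,I)\le\delta$. For $\mu\in I$ and $f\in X$ we have $A_n(\mu)^{-1}\Pi_nf\to A(\mu)^{-1}f$. Conversely, if $\mu\in\sigma(K)$, then the smallest singular value of $A_n(\mu)$ tends to zero.*

2. ***Completeness.** Let $\mu$ be an isolated eigenvalue of $K$ of multiplicity $m<\infty$. For every sufficiently small $\delta>0$ and all large $n$, exactly $m$ discrete eigenvalues satisfy $|\lambda-\mu|\le\delta$. They converge to $\mu$, and the sum of their generalized eigenspaces converges in the gap metric to $Z=\{(\xi,D\xi):K\xi=\mu\xi\}$.*

3. ***Rates.** If in addition $Z\subset H^r(\Omega)^7$ with an integer $1\le r\le k+1$, then each of these eigenvalues $\lambda_n$ and each associated eigenvector with $\|U_n\|=1$ satisfy*
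$$
|\lambda_n-\mu|\le C_\mu h^{2r-1},\qquad\operatorname{dist}(U_n,Z)\le C_\mu h^{r-1/2}.
$$

4. ***Localization.** For each $\Lambda>0$ there is $C_\Lambda$ such that, for all $n$, every discrete eigenvalue with $|\lambda_n|\le\Lambda$ satisfies*
$$
\operatorname{dist}(\operatorname{Re}\lambda_n,\sigma(K))\le C_\Lambda\big(h^{1/4}+|\operatorname{Im}\lambda_n|^{1/(4k+4)}\big).
$$

*Proof.* By Lemma 8 and Theorem 11, Lemma 2 applies at every $\mu\in\mathbb R\setminus\sigma_{\rm ess}(K)$.

*Statements 1 and 2.* Statement 2 is the second part of Lemma 2, as $\delta$ can be taken arbitrarily small. For $\mu\notin\sigma(K)$ we have $P=0$, so the first part of Lemma 2 gives stability and convergence at $\mu$. A Neumann series extends the stability to a disc around $\mu$, and finitely many such discs cover $I$.

For the converse, suppose that $A_n(\mu)^{-1}$ is bounded along a subsequence. For each $f\in X$ the functions $A_n(\mu)^{-1}\Pi_nf$ then have a weak accumulation point $U$, and $A(\mu)U=f$ by Lemma 8. So the self-adjoint operator $A(\mu)$ is surjective, hence bijective. Lemma 1 gives $\mu\notin\sigma(K)$.

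*Statement 3.* Here the constants may depend on $\mu$ and $Z$. Let $\hat A_n=A_n(\mu)+\Pi_nP$ and $|||U|||:=\|U\|+|U|_n$. We first show for $W\in X_n$ and large $n$ that

$$
|\langle\hat A_nW,U'\rangle|\le\varepsilon\,|||U'|||\ \text{ for all }U'\in X_n\quad\Longrightarrow\quad|||W|||\lesssim\varepsilon .\tag{12}
$$

Take $U':=(\hat A_n^*)^{-1}W$. Stability gives $\|U'\|\lesssim\|W\|$, and (9) gives $|U'|_n^2\le\|W\|\|U'\|$. Hence $\|W\|^2=\langle\hat A_nW,U'\rangle\lesssim\varepsilon\|W\|$. The choice $U'=W$ and (9) give $|W|_n^2\le\varepsilon|||W|||$, which proves (12).

Let $\varepsilon_n:=h^{r-1/2}$, $z:=PU_n\in Z\subset\mathbb Y$ and $W:=U_n-\Pi_nz$. Since $Z$ is finite dimensional, $\|z\|_r\lesssim1$. We have

$$
\hat A_nW=(\lambda_n-\mu)\Pi_nMU_n-A_n(\mu)\Pi_nz+\Pi_nP(z-\Pi_nz).
$$

By Lemma 3, (5) and (12),

$$
|||W|||\lesssim|\lambda_n-\mu|+\varepsilon_n .\tag{13}
$$

In particular $\|U_n-z\|\to0$. Since $M$ is positive definite on $Z$, the number $|\langle MU_n,\Pi_nz\rangle|$ is bounded below for large $n$. Furthermore

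$$
(\lambda_n-\mu)\langle MU_n,\Pi_nz\rangle=\langle A_n(\mu)W,\Pi_nz\rangle+\langle A_n(\mu)\Pi_nz,\Pi_nz\rangle .
$$

Lemma 3 and (13) now yield $|\lambda_n-\mu|\lesssim\varepsilon_n(|\lambda_n-\mu|+\varepsilon_n)$. Thus $|\lambda_n-\mu|\lesssim\varepsilon_n^2$ for large $n$, and (13) with (5) gives the bound for the eigenvector.

*Statement 4.* Let $A_n(\lambda_n)U=0$ with $\|U\|=1$, and set $\mu:=\operatorname{Re}\lambda_n$ and $t:=|\operatorname{Im}\lambda_n|\le\Lambda$. Then $\|A_n(\mu)U\|\lesssim t$, and $|U|_n^2\lesssim t$ by (9). With $\varepsilon:=h^{1/4}+t^{\theta/2}$, Lemma 10 gives

$$
\|\mathcal S_\ell U\|\ge1-C\varepsilon,\qquad\|A(\mu)\mathcal S_\ell U\|\le C\varepsilon .
$$

If $d:=\operatorname{dist}(\mu,\sigma(K))>0$, then Lemma 1 yields $1\lesssim\varepsilon(1+1/d)$. Since $d$ is bounded in terms of $\Lambda$, this implies $d\lesssim\varepsilon$. ∎

**Remark 13.** Theorem 12 describes the discrete spectrum near the real axis. It does not exclude discrete eigenvalues which remain in the open lower half-plane. By statement 4 they are removed by any threshold $|\operatorname{Im}\lambda_n|\le t_n$ with $t_n\to0$. By statement 3 the threshold $t_n=h^{1/2}$ eventually keeps the approximations of every isolated eigenvalue of finite multiplicity with $Z\subset H^1$. The essential spectrum is detected by the singular values in statement 1. We do not claim that it is approximated by eigenvalues, and we do not treat embedded eigenvalues, equilibrium flows or free boundaries.

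**Remark 14.** The equilibrium equations were used only to derive the form $w$. The proofs hold for any real Lipschitz zeroth order part of $D$ and any real symmetric Lipschitz $V$. On the other hand, Lemma 9 needs the full penalty $s_n$. For $k=0$ it is a jump penalty of Lax–Friedrichs type [6]. For $k\ge1$ the jumps of the function values alone do not detect continuous oscillations on the scale of the mesh, so our argument does not cover the plain upwind flux.
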